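# Secretary Problems with Conflicts: Intervals and Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted requests arrive online, some pairs of them conflict, and we must accept a conflict-free set of large weight. For $n$ intervals in random order, and more generally for conflict graphs of bounded inductive independence, the best known competitive ratio has been $O(\log n)$, while the known lower bounds are sublogarithmic. We determine the optimal ratio together with its leading constant. It is $(\frac12+o(1))\frac{\ln n}{\ln\ln n}$ for intervals and $(1+o(1))\frac{\ln n}{\ln\ln n}$ for bounded inductive independence. We also close the corresponding gaps for independent weights in adversarial order. There the ratio is $\Theta(\log n)$ for bounded inductive independence, even with known distributions, and $\Theta(\log n/\log\log n)$ for intervals, even with one sample per distribution. The algorithms adapt the bundling technique of Chawla, Miller and Teng to settings without a prior.

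## 1 Introduction

Suppose that a provider rents out a machine to customers who arrive one at a time. Each customer names a time interval and a value, and must be accepted or refused on the spot. Accepted intervals may not overlap. The provider knows nothing about the requests except that they come in random order. How much of the optimal value can it secure?

The same question arises with other conflicts, such as interference between transmitters. Many of these give conflict graphs of small *inductive independence* $\rho$ [2, 16]: the vertices can be ordered so that no vertex has more than $\rho$ pairwise non-adjacent neighbors later in the order. Interval graphs and chordal graphs have $\rho=1$, and disk graphs have $\rho\le5$.

Im and Wang [12] gave an $O(\log D)$-competitive algorithm for intervals of length at most $D$, and proved a lower bound of $\Omega(\log D/\log\log D)$. Göbel, Hoefer, Kesselheim, Schleiden and Vöcking [9] gave an $O(\rho^2\log n)$-competitive algorithm for general conflict graphs, and a lower bound of $\Omega(\log n/(\log\log n)^2)$. Their bounds hold both in random order and in the prophet model, where weights have known independent distributions and the order is adversarial. Both algorithms commit to one of logarithmically many scales. Is that loss necessary?

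> **In random order a factor of $\log\log n$ can be saved for every fixed $\rho$, and we find the exact constant. In adversarial order it can be saved for intervals, but not for chordal graphs.**

### 1.1 Our results

Our first result settles the problem for intervals.

**Theorem 1.1.** *The optimal competitive ratio for $n$ intervals in random order is $(\frac12+o(1))\frac{\ln n}{\ln\ln n}$. For intervals with integer endpoints and length at most $D$, the same holds with $D$ in place of $n$.*

General conflict graphs are harder by a factor of exactly two. We also show that the dependence on $\rho$ can be made additive.

**Theorem 1.2.** *If $1\le\rho\le(\ln n)^{o(1)}$, the optimal competitive ratio in random order for graphs of inductive independence $\rho$ is $(1+o(1))\frac{\ln n}{\ln\ln n}$. For every $\rho$ there is an $O(\rho+\log n)$-competitive algorithm.*

In the prophet model the gap closes at the other end: the algorithm of [9] is optimal, up to a constant, for every fixed $\rho$.

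**Theorem 1.3.** *In the prophet model, every online algorithm has competitive ratio $\Omega(\log n)$ on chordal graphs.*

Intervals escape this bound. Chawla, Miller and Teng [5] obtained the ratio $O(\log D/\log\log D)$ from full knowledge of the distributions. When each request is a single interval, we show that one sample suffices to save the doubly logarithmic factor.

**Theorem 1.4.** *For $n$ independent random weighted intervals in adversarial order, with one sample from each distribution, the optimal competitive ratio is $\Theta(\log n/\log\log n)$.*

All our algorithms run in polynomial time. The upper bounds of Theorems 1.1, 1.2 and 1.4 are proved in Sections 3, 5 and 6 respectively. Section 4 contains all the lower bounds, and Section 7 contains the proofs omitted from Section 2.

### 1.2 Related work and our techniques

Our starting point is the argument of [5]. It measures the time line by the value of a fractional allocation, cuts the line into bundles, and sells each bundle once. Regions are of two kinds. In a *heavy* region, one scale of requests is plentiful, and that scale alone recovers a good part of the region's value. In a *light* region, requests are so rare that many consecutive scales can be served together.

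We have no distribution from which to compute a fractional allocation. Instead we compute prices from a sample and consider only requests that can afford them. The pricing rule is a variant of the opportunity-cost rule of [2]. Its analysis reveals the sample along a fixed order, as in Korula and Pál [14] and in [9].

Random order then lets us make the instance light. We group the weights into $m$ bands and give each band its own period of arrival time, with larger weights first. Decreasing thresholds are a familiar device; see, for example, [7]. Here they thin each band by a factor of $m$, so a band can span a weight ratio of nearly $\ln n$. This gives Theorem 1.2. For intervals, the heavy/light dichotomy supplies a second factor of nearly $\ln n$, which halves the number of bands.

Our interval lower bound uses essentially the instance of [12], with a sharper analysis. The other lower bounds modify the tree instance of [5], replacing paths by branching subtrees. To keep the number of subtrees small we reuse random bits along an expander, as in [13].

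**Discussion and open questions.** We do not determine the leading constants in adversarial order, or the optimal joint dependence on $n$ and large $\rho$. The algorithm of [12] also covers preemptive jobs that need only part of their interval. We treat jobs that need all of it, which is the case in which their lower bound is proved.

**Other related work.** Constant ratios are known when entire neighborhoods have bounded independence number [10]. Garg, Kar and Khan [8] study unweighted intervals and boxes in random order. Rubinstein [15] gives polylogarithmic ratios for all downward-closed constraints known in advance. Recent work obtains constant ratios for matroids [1], and for subadditive buyers from one sample [4]. Interval conflicts fall into neither class.

## 2 Model and definitions

An instance is a graph on $n$ vertices with weights $w_v\ge0$. We write $u\sim v$ for adjacency, $w(X)$ for the weight of a set, $w_{\max}$ for the largest weight, and $\mathrm{OPT}$ for the largest weight of an independent set. Our algorithms ignore vertices of weight zero.

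The vertices carry a total order $\prec$. For each $v$, every independent set contains at most $\rho$ neighbors $u\succ v$. In the interval setting the vertices are half-open intervals with visible endpoints. We order them by right endpoint, breaking ties by independent random labels, so that $\rho=1$.

**Arrival models.** In the *random-order model* the algorithm knows $n$ and $\rho$. An arriving vertex reveals its weight, and its edges and $\prec$-comparisons to earlier arrivals. By sorting $n$ uniform numbers, the algorithm can give the vertices independent uniform arrival times in $[0,1]$. Dynkin's rule [6], which waits until time $1/e$ and then takes the first record, earns at least $w_{\max}/e$.

In the *prophet model* the graph and the independent weight distributions are known, and the order is adversarial. In the *single-sample model* the $i$th request is an independent random pair (interval, weight), and the algorithm is given one further independent draw for each $i$.

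The competitive ratio is the worst case of $\mathbf E[\mathrm{OPT}]/\mathbf E[\mathrm{ALG}]$. We prove sharp bounds up to a factor $1+O(\varepsilon)+o(1)$ for each small fixed $\varepsilon$. The theorems follow by letting $\varepsilon$ tend to zero slowly.

**Prices from a sample.** Fix $\sigma\in(0,\frac12]$ and an integer $\tau\ge\rho$. Let the *sample* $S$ contain each vertex independently with probability $\sigma$. In random order, $S$ consists of the arrivals up to time $\sigma$.

Start with $M=\emptyset$ and go through all vertices in the order $\prec$. Call $v$ *affordable* if
$$w_v\ \ge\ \frac1\tau\sum_{u\in M,\ u\prec v,\ u\sim v}w_u ,$$
and add $v$ to $M$ if it is affordable and lies in $S$. The set $M$ is computable from $S$, so affordability can be tested online. Let $A$ be the set of all affordable vertices, and put $W=\mathbf E[w(A)]$.

A random set $B$ is *predictable* if, for each $v$, the event $v\in B$ is determined by $S\cap\{u:u\prec v\}$. The set $A$ is predictable, and so $\Pr[v\in M]=\sigma\Pr[v\in A]$.

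**Lemma 2.1.** $\mathrm{OPT}\le(1+\rho/\tau)W\le 2W$.

**Lemma 2.2.** *Let $B$ be predictable and fix numbers $a_u\in[0,1]$. Then*
$$\Pr[\,a(B\cap S)\le y\text{ and }a(B)\ge x\,]\le e^{\,y-\sigma x/2}.$$
*If $B$ contains only vertices after $v$, this also holds conditionally on $S\cap\{u:u\preceq v\}$.*

**Fact 2.3.** *For every $x>0$, the vertices of $M$ with weights in $(x,2x]$ can be partitioned into $2\tau$ independent sets.*

Indeed, each of these vertices has fewer than $2\tau$ earlier neighbors among them, so greedy coloring works.

**Bands and candidates.** Let $r$ be a known upper bound on the size of independent sets; $r=n$ is always allowed. Write $\Lambda=\ln r$. Fix $\beta\ge2$ and set $m=\lceil\Lambda/\ln\beta\rceil$. Let $T$ be the largest weight in $S$ rounded up to a power of two, with $T=0$ if $S$ is empty.

For $1\le j\le m$, *band $j$* is the weight range $(T\beta^{-j},T\beta^{1-j}]$. A *candidate* is a vertex of $A\setminus S$ whose weight lies in some band. The set $C$ of candidates is determined by the instance and $S$.

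**Lemma 2.4.** $\mathbf E[w(C)]\ge(1-\sigma)W-9\tau w_{\max}/\sigma$.

**The staggered rule.** Fix $q\le1/m$ and divide $(\sigma,1]$ into $m$ equal periods. A candidate of band $j$ is *active* if it arrives in period $j$ and passes an independent coin toss of probability $qm$. Accept each active candidate that has no accepted neighbor.

Let $d_v$ count the candidates adjacent to $v$ whose band index is at most that of $v$.

**Lemma 2.5.** *Given $S$, for every $C'\subseteq C$ the staggered rule earns in expectation at least $q\sum_{v\in C'}w_v(1-qd_v)$.*

*Proof.* Candidates are active independently with probability $q$. If $v$ is active, only the $d_v$ counted neighbors can have been accepted before it. Apply a union bound. ∎

## 3 Bundling for Intervals in Random Order

This section proves the upper bound of Theorem 1.1, with $r$ in place of $n$. Asymptotics refer to $r\to\infty$. Set $\sigma=\varepsilon$ and $q=1/m$. Let $\tau$ be $1/\varepsilon$ and $\beta$ be $\Lambda^{2-3\varepsilon}$, each rounded up to a power of two.

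These bands are so wide that a candidate may have far more than $m$ neighbors in its own band, in which case the staggered rule loses it. However, a region containing that many candidates can be recognized from a second sample and sold in bundles. Steps 1 and 2 define the regions. Step 3 treats the light ones and Step 4 the heavy ones.

### Step 1: Measuring the line by price

The *location* of an interval $v$ is $z_v=w(\{u\in M:u\prec v\})$.

**Fact 3.1.** *If $u\prec v$ intersect and $v\in A$, then $0\le z_v-z_u\le\tau w_v$.*

To see this, note that every interval $u'$ with $u\preceq u'\prec v$ intersects $v$. Hence $z_v-z_u$ is at most the sum in the definition of affordability.

Put $k=(\ln\Lambda)^2$. Call $v\in A$ *thick* if, for some power of two $\ell\in[w_v,r^2w_v]$, the set
$$B_{v,\ell}=\{u\in A:\ u\succ v,\ w_u\le\ell,\ z_u<z_v+\ell\}$$
weighs more than $(k-1)\ell$. Otherwise call $v$ *thin*.

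A *dyadic segment* has the form $[i\ell,(i+1)\ell)$, with $i$ an integer and $\ell$ a power of two. A nonnegative random quantity is *negligible* if its expectation is at most $\Lambda^{-\omega(1)}W$.

**Lemma 3.2.** *Suppose $\sigma$ is constant and $\tau\beta\le r$.*

1. *The total weight of thick intervals is negligible.*
2. *In a dyadic segment of length $\ell\le\tau T$, the thin candidates of weight at most $\ell$ located there weigh at most $k\ell$ in total.*

*Proof.* Fix $v$ and $\ell$, and condition on $S\cap\{u:u\preceq v\}$. The set $B_{v,\ell}$ is predictable. Its sampled members weigh at most $2\ell$: the last one, $u$, weighs at most $\ell$, and the others are counted in $z_u-z_v<\ell$. Lemma 2.2 with $a_u=\min\{1,w_u/\ell\}$ gives
$$\Pr[w(B_{v,\ell})>(k-1)\ell]\le e^{2-\sigma(k-1)/2}=\Lambda^{-\omega(1)}.$$
There are $O(\Lambda)$ choices of $\ell$, and the conditioning determines whether $v\in A$. This proves the first claim.

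For the second, let $v$ be the $\prec$-first of the candidates in question. Since $w_v>T\beta^{-m}\ge T/(\beta r)$, we have $w_v\le\ell\le r^2w_v$. All the other candidates in question lie in $B_{v,\ell}$, and $v$ is thin. ∎

### Step 2: Heavy and light cells

The *cells* of band $j$ are the dyadic segments of length $\ell_j=\tau T\beta^{1-j}$. A candidate *belongs* to the cell of its own band that contains its location. For a candidate $v$ of band $j$,
$$\tau w_v\le\ell_j\le\tau\beta w_v. \tag{1}$$
By Fact 3.1, intersecting candidates of the same band belong to equal or adjacent cells.

A cell is *heavy* if more than $N=\Lambda^{1-\varepsilon}$ candidates belong to it, and *light* otherwise. Let $U$ be the union of the heavy cells of all bands, and let $|U|$ be its length.

### Step 3: Collecting the value of light cells

**Lemma 3.3.** *The staggered rule earns in expectation at least*
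$$\frac1m\Big(\mathbf E[w(C)]-3k\,\mathbf E|U|-o(W)\Big).$$

*Proof.* Call a candidate *safe* if it is thin and its cell and the two adjacent cells are light.

We first bound the weight of unsafe candidates. Consider all heavy cells together with their adjacent cells, and keep those that are maximal under inclusion. The kept cells are disjoint. They lie within the threefold enlargements of the maximal heavy cells, so their total length is at most $3|U|$. Each thin unsafe candidate is located in a kept cell whose length is at least its weight. By Lemma 3.2, the unsafe candidates weigh at most $3k|U|$ plus a negligible amount.

Next we bound the conflicts of safe candidates. Each has at most $3N$ neighbors among the candidates of its own band. Now fix any candidate $u$. By Fact 3.1, its safe neighbors in bands of larger index are located within distance $\tau w_u$ of $z_u$. They therefore lie in three dyadic segments whose length is $\tau w_u$ rounded up to a power of two. By Lemma 3.2 they weigh at most $6k\tau w_u$. Summing over $u$,
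$$\sum_{v\text{ safe}}w_vd_v\le(3N+6k\tau)\,w(C)=o(m)\,w(C).$$
Apply Lemma 2.5 to the safe candidates. ∎

### Step 4: Collecting the value of heavy cells

Divide each band into $\log_2\beta$ *classes* $(x/2,x]$, with $x$ a power of two. For a pair consisting of a cell and a class $(x/2,x]$ of its band, cut the cell into *bundles* of length $\tau x$. Number the bundles $0,1,2,\dots$ from the left. A candidate of that class *occupies* the bundle containing its location. Put
$$s=\frac{N}{8k\tau\log_2\beta}=\Lambda^{1-\varepsilon-o(1)}.$$

The *bundle rule* works as follows.

1. Observe the first half of the time span $(\sigma,1]$. Flag each pair (cell, class) in which the observed candidates occupy at least $s$ bundles.
2. Select the inclusion-maximal cells that have a flagged class, and fix one flagged class for each.
3. Choose a random parity. In each selected cell, open the bundles of that parity, except bundle $0$.
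4. In the second half, accept the first candidate to occupy each open bundle.

The accepted intervals are disjoint. Suppose that accepted intervals $u\prec v$ intersect. By Fact 3.1, $u$ is located in the bundle of $v$ or in the preceding one. Both bundles lie in the selected cell of $v$, and selected cells are disjoint. But the preceding bundle is closed, and the bundle of $v$ is used only once.

**Lemma 3.4.** *The bundle rule earns in expectation at least $\Lambda^{-1+\varepsilon}\,\mathbf E|U|-o(W/m)$.*

*Proof.* Condition on $S$. Consider a pair in which $t\ge s$ bundles are occupied by members of $C$. Call the pair *unlucky* if the arrivals in one of the two halves occupy fewer than $t/4$ bundles. In either half, each of the $t$ bundles is occupied independently with probability at least $1/2$. By Hoeffding's inequality, the pair is unlucky with probability at most $2e^{-s/8}$.

Call a cell *spoiled* if it has an unlucky pair or a thick candidate belongs to it. Let $Z$ be the sum of the lengths of the spoiled cells. By (1), cells with a thick candidate contribute at most $\tau\beta$ times the thick weight. Also by (1), cell lengths summed over all nonempty pairs total at most $\tau\beta\,w(C)$. Hence $Z$ is negligible.

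By Lemma 3.2, a bundle is occupied by at most $2k\tau$ thin candidates. An unspoiled heavy cell therefore has a class with at least $N/(2k\tau\log_2\beta)=4s$ occupied bundles, and that class is flagged. So the selected cells have total length at least $|U|-Z$, and the unspoiled selected cells have total length at least $|U|-2Z$.

Take an unspoiled selected cell of band $j$. At least $s/4$ of its bundles are occupied in the second half. Averaging over the parity, at least $(s/4-1)/2$ of these are open. Each yields weight at least $\ell_j/(\tau\beta)$. The lemma follows because
$$\frac{s/4-1}{2\tau\beta}=\Lambda^{-1+2\varepsilon-o(1)}\ge\Lambda^{-1+\varepsilon}. \qquad ∎$$

### Combining the rules

Run the staggered rule with probability $1-2\varepsilon$, the bundle rule with probability $\varepsilon$, and Dynkin's rule with probability $\varepsilon$.

If $w_{\max}>\mathrm{OPT}/\sqrt\Lambda$, then Dynkin's rule alone gives the ratio $O(\sqrt\Lambda)$. Otherwise Lemmas 2.1 and 2.4 give $\mathbf E[w(C)]\ge(1-\varepsilon-o(1))W$. For large $r$ we have $\varepsilon\Lambda^{-1+\varepsilon}\ge3k/m$, so the gain in Lemma 3.4 covers the loss in Lemma 3.3. Thus
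$$\mathbf E[\mathrm{ALG}]\ge\frac{(1-2\varepsilon)(1-\varepsilon)-o(1)}{m}\cdot\frac{\mathrm{OPT}}{1+\varepsilon},\qquad m=\frac{1+o(1)}{2-3\varepsilon}\cdot\frac{\ln r}{\ln\ln r}.$$
Taking $r=n$ proves the first upper bound of Theorem 1.1.

For the second, let $r=D\lceil1/\varepsilon\rceil$, and cut the line every $r$ units with a uniformly random integer offset. Discard the intervals that are cut, which happens to each with probability at most $\varepsilon$. Every piece holds at most $r$ disjoint intervals. Run the algorithm separately on each piece, using the common arrival times.

## 4 Lower Bounds

Both constructions use a complete $b$-ary tree with $h$ levels. A node $y$ at depth $d$ has *size* $|y|=b^{-d}$, so each level has total size $1$. A request is a subtree, and two requests conflict if they share a node. Equivalently, one of them contains the root of the other.

Such conflict graphs are chordal. Order the requests by decreasing depth of their roots. Then all later neighbors of a request contain its root, so $\rho=1$.

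### 4.1 Lower bounds for random order

Fix $p,\eta\in(0,1]$ and suppose $b^h\le n$. Draw $n$ requests independently. Each is rooted at a given node $y$ with probability $p/n$, in which case its weight is $|y|$. Its subtree is grown from $y$ by including each child of an included node independently with probability $\eta$. With the remaining probability, the request is an isolated vertex of weight zero.

This sequence is a mixture of fixed instances in random order, so a lower bound for it applies to the random-order model. The algorithm may know the distribution and see the subtrees.

**Lemma 4.1.** *Let $\delta\in[0,1)$ and an integer $\kappa\ge1$ satisfy $(1-\eta(1-\delta))^\kappa\le\delta$. Then, for every online algorithm,*
$$\mathbf E[\mathrm{OPT}]\ge ph\Big(1-p\sum_{d=0}^{h-1}\eta^d\Big),\qquad \mathbf E[\mathrm{ALG}]\le p(1+\delta h)+\frac{2h\kappa}b .$$

*Proof.* The expected total weight of all requests is $ph$. The requests whose roots lie in no other request form an independent set. The root of a given request lies in another request with probability at most $p\sum_d\eta^d$. This proves the first bound.

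For the second, call a node *blocked* if an accepted request is rooted there, or if at least $\kappa$ of its children are blocked. Otherwise call it *free*. A blocked node stays blocked.

A new request rooted at a blocked node avoids all accepted requests with probability at most $\delta$. This follows by induction from the leaves. The probability is zero if an accepted request has the same root. Otherwise, each of $\kappa$ blocked children independently leads to the root of an accepted request with probability at least $\eta(1-\delta)$.

Classify each accepted request by the state of its root just before acceptance.

*The root is blocked.* Such requests have expected total weight at most $p\delta h$.

*The root and its parent are free.* Each such acceptance blocks one more child of the parent, so it happens at most $\kappa$ times per parent. The total weight is at most $h\kappa/b$.

*The root is free, and has a blocked parent or no parent.* At any moment, the blocked nodes with a free parent have total size at most $h\kappa/b$. Along a path from the top of the tree to a leaf, the number of maximal runs of free nodes exceeds the number of free-to-blocked transitions by at most one. Averaging over leaves, the nodes of the present type have total size at most $1+h\kappa/b$. Each arrival therefore contributes at most $(p/n)(1+h\kappa/b)$ in expectation.

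Adding the three contributions proves the lemma. ∎

Take $b=\lceil h\kappa/(\varepsilon p)\rceil$, with one of the following choices.

| | $\eta$ | $p$ | $\delta$ | $\kappa$ | resulting $b$ |
|---|---|---|---|---|---|
| Intervals | $1$ | $\varepsilon/h$ | $0$ | $1$ | $h^{2+o(1)}$ |
| Chordal graphs | $1/2$ | $\varepsilon/2$ | $\varepsilon/h$ | $\lceil4\ln(h/\varepsilon)\rceil$ | $h^{1+o(1)}$ |

In both cases the ratio is at least $h(1-\varepsilon)/(1+3\varepsilon)$. The largest $h$ with $b^h\le n$ is $(\frac12+o(1))\frac{\ln n}{\ln\ln n}$ in the first case, and $(1+o(1))\frac{\ln n}{\ln\ln n}$ in the second.

When $\eta=1$, each request can be identified with the interval of leaves below its root. These intervals have integer endpoints and length at most $n$, so taking $n=D$ gives the bound in terms of $D$. This proves the lower bounds of Theorems 1.1 and 1.2. Since the distribution is known, it also proves the lower bound of Theorem 1.4.

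### 4.2 Lower bound for adversarial order

In the prophet model, $n$ counts all possible requests, so we need a small family of subtrees. We use the Margulis–Gabber–Galil expanders [11, Theorem 8.2]. For every integer $t\ge1$ there is an 8-regular multigraph on $t^2$ vertices whose adjacency operator has norm at most $5\sqrt2$ on vectors orthogonal to the constants.

Let $X$ and $X'$ be vertex sets of densities $a$ and $a'$. Since $5\sqrt2/8<8/9$, a uniformly random directed edge lies in $X\times X'$ with probability at most
$$aa'+\tfrac89\sqrt{a(1-a)a'(1-a')}\ \le\ \frac{\varphi(a)+\varphi(a')}2,\qquad \varphi(a)=a-\frac{a(1-a)}9. \tag{2}$$

*Proof of Theorem 1.3.* Let $b=4$, and number the levels $0,\dots,h-1$ starting from the leaves. Split the children of each internal node into two pairs.

We define sets of *seeds* $\Sigma_c$ with $|\Sigma_c|=16^c$. The set $\Sigma_0$ is a singleton. A seed in $\Sigma_c$ consists of a choice of one of the two pairs and a directed edge $(s_1,s_2)$ of the expander on $\Sigma_{c-1}$.

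For a node $y$ at level $c$ and a seed $s\in\Sigma_c$, define the subtree $R(y,s)$ recursively. It is $\{y\}$ if $c=0$. Otherwise it is $\{y\}\cup R(y_1,s_1)\cup R(y_2,s_2)$, where $y_1,y_2$ is the chosen pair of children.

The instance has one request for each $(y,s)$, and so at most $16^h$ requests. A request at level $c$ independently has weight $|y|$ with probability $1/(4|\Sigma_c|)$, and weight zero otherwise. Requests arrive by increasing level. We may assume that requests of weight zero are rejected.

The expected total weight is $h/4$. For a uniform seed, $R(y,s)$ contains a given descendant at distance $d$ with probability $2^{-d}$. So the root of a given request lies in another request of positive weight with probability at most $\frac14\sum_{d\ge0}2^{-d}=\frac12$. Hence $\mathbf E[\mathrm{OPT}]\ge h/8$.

Now fix an online algorithm. For a node $y$, let $a_y$ be the fraction of seeds $s$ for which $R(y,s)$ avoids all requests accepted at lower levels. Let $I_y$ indicate that a request rooted at $y$ is accepted. Given the history of the lower levels, $I_y=1$ has probability at most $a_y$. Therefore
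$$\mathbf E[I_y]=\mathbf E[a_yI_y+(1-a_y)I_y]\le\mathbf E[a_yI_y+a_y(1-a_y)]. \tag{3}$$

After its level has arrived, the fraction of surviving seeds at $y$ is $a'_y=a_y(1-I_y)$. Checking the two values of $I_y$ gives
$$a_y-\varphi(a_y')\ge\tfrac19\big(a_yI_y+a_y(1-a_y)\big). \tag{4}$$

Let $\Phi_c=\sum_{y\text{ at level }c}|y|\,a_y$, so that $\Phi_0=1$, and put $\Phi_h=0$. By (2), the value $a$ at a parent is at most the average of $\varphi(a'_y)$ over its four children. Hence $\Phi_{c+1}\le\sum_{y\text{ at level }c}|y|\,\varphi(a'_y)$, which also holds trivially for $c=h-1$.

By (3) and (4), the expected weight accepted at level $c$ is at most $9\,\mathbf E[\Phi_c-\Phi_{c+1}]$. Summing over $c$ gives $\mathbf E[\mathrm{ALG}]\le9$, so the ratio is at least $h/72$. Take $h=\lfloor\log_{16}n\rfloor$ and pad the graph with isolated vertices of weight zero. ∎

## 5 General Conflict Graphs in Random Order

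We now prove the upper bounds of Theorem 1.2. Set $r=n$. Locations are no longer available, so we bound the conflicts among affordable vertices directly. Let
$$\Gamma=\sum_{u,v\in A,\ u\prec v,\ u\sim v}\min\{w_u,w_v\}.$$

**Lemma 5.1.** *$\mathbf E[\Gamma]\le KW$, where $K=O(\sigma^{-1}\min\{\tau+\Lambda,\ \rho\tau\ln\Lambda\})$.*

*Proof.* Fix $\lambda\in\{1,\Lambda\}$ and a vertex $v$. Let $B$ be the set of affordable neighbors $u\prec v$, which is predictable, and let $a_u=\min\{1,\lambda w_u/w_v\}$. If $v\in A$, then $a(B\cap S)\le\lambda\tau$. By Lemma 2.2,
$$\Pr\big[v\in A\text{ and }a(B)\ge2(\lambda\tau+2\Lambda)/\sigma\big]\le n^{-2}.$$
We always have $a(B)\le n$. Multiplying $a(B)$ by $w_v/\lambda$ and summing over $v\in A$ gives
$$\mathbf E\sum_{u,v\in A,\ u\prec v,\ u\sim v}\min\{w_u,w_v/\lambda\}\ \le\ \frac{2(\tau+2\Lambda/\lambda)}\sigma\,W+w_{\max}.$$
Here $w_{\max}\le2W$ by Lemma 2.1. Taking $\lambda=1$ proves the first bound on $K$.

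Taking $\lambda=\Lambda$ shows that the edges $u\prec v$ with $w_u\le w_v/\Lambda$ contribute $O(\tau/\sigma)W$ to $\mathbf E[\Gamma]$. It remains to treat the edges with $w_v<\Lambda w_u$.

Fix $u$. By Fact 2.3 and inductive independence, $M$ contains at most $2\tau\rho$ later neighbors of $u$ in each weight range $(2^{i-1}w_u,2^iw_u]$. Summing over all integers $i\le\lceil\log_2\Lambda\rceil$,
$$\sum_{v\in M,\ v\succ u,\ v\sim u,\ w_v<\Lambda w_u}\min\{w_u,w_v\}\le2\tau\rho\,(\lceil\log_2\Lambda\rceil+2)\,w_u .$$
For $u\prec v$, predictability gives $\Pr[u\in A,\ v\in M]=\sigma\Pr[u,v\in A]$. So the remaining edges contribute $O(\sigma^{-1}\rho\tau\ln\Lambda)W$. ∎

An edge between different bands contributes its smaller weight to $\sum_vw_vd_v$. An edge within a band contributes at most $2\beta$ times its smaller weight. By Lemmas 2.5 and 5.1, the staggered rule therefore earns at least
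$$q\big(\mathbf E[w(C)]-2\beta qKW\big). \tag{5}$$

*Proof of the upper bounds in Theorem 1.2.* First let $\rho\le\Lambda^{o(1)}$. Set $\sigma=\varepsilon$, $\tau=\lceil\rho/\varepsilon\rceil$, $\beta=\Lambda^{1-\varepsilon}$ and $q=1/m$. Run Dynkin's rule with probability $\varepsilon$, and the staggered rule otherwise. As in Section 3, we may assume $w_{\max}\le\mathrm{OPT}/\sqrt\Lambda$, so $\mathbf E[w(C)]\ge(1-\varepsilon-o(1))W$. Since $K\le\Lambda^{o(1)}$, we have $\beta qK=o(1)$. By (5) and Lemma 2.1, the ratio is at most
$$(1+O(\varepsilon)+o(1))\,m=(1+O(\varepsilon)+o(1))\frac{\ln n}{\ln\ln n}.$$

For arbitrary $\rho$, set $\sigma=\frac12$, $\tau=\rho$, $\beta=2$ and $q=\min\{1/m,1/(32K)\}$. Then $1/q=O(\rho+\log n)$. Run each of the two rules with probability $\frac12$. If $w_{\max}>\mathrm{OPT}/(144\rho)$, Dynkin's rule gives the ratio $O(\rho)$. Otherwise Lemma 2.4 gives $\mathbf E[w(C)]\ge W/4$, and (5) is at least $qW/8\ge q\,\mathrm{OPT}/16$. ∎

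## 6 Intervals with a Single Sample

We prove the upper bound of Theorem 1.4. Staggering is impossible in adversarial order, so the whole saving must come from the heavy/light dichotomy.

We begin with the reduction of Azar, Kleinberg and Weinberg [3]. Label each index independently as *first*, *second* or *live*, with probabilities $\frac12,\frac14,\frac14$. Form an instance from the samples of the first and second indices and the real draws of the live ones. Reject all other arrivals. This instance has the law of the real one and is independent of the labels, so we may treat it as fixed.

Let $S$ consist of the first indices. Take $\sigma=\frac12$, $\tau=1$ and $r=n$, and let $\beta$ be $\Lambda^{1/4}$ rounded down to a power of two. Then $m=O(\log n/\log\log n)$. Define locations, thin intervals and cells as in Section 3. Given $S$, each candidate is independently second or live with equal probability.

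A candidate is *isolated* if no other candidate belongs to its cell or to the two adjacent cells. We run one of three rules, chosen uniformly at random.

**Rule 1.** Accept the first live interval that outweighs all non-live ones, breaking ties by random labels. This earns at least $\frac3{16}w_{\max}$. We may therefore assume $w_{\max}\le\mathrm{OPT}/\sqrt\Lambda$, so that $\mathbf E[w(C)]\ge(\frac12-o(1))W$.

**Rule 2.** Choose a random band and accept its live candidates greedily. Every isolated live candidate in that band is accepted. The rule earns at least $1/(2m)$ times the weight of the isolated candidates.

**Rule 3.** Make each second candidate an *anchor* independently with probability $\beta^{-2}$. An anchor *opens* its own cell and the two adjacent cells. It *reserves* these and one more cell on each side. For each anchor $u$, accept the first live candidate of $u$'s band whose location is opened by $u$ and is not reserved by another anchor of equal or smaller band index.

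Rule 3 is feasible. Let $v,v'$ be accepted for distinct anchors $u,u'$ of bands $j\le j'$. Then $z_v$ is opened by $u$, while $z_{v'}$ is not reserved by $u$. So $|z_v-z_{v'}|>\ell_j$, and the intervals are disjoint by Fact 3.1.

To bound its value, condition on $S$. Each candidate is an anchor independently with probability $\theta=\beta^{-2}/2$. Say that a candidate $u'\ne u$ *threatens* $u$ if its band index is at most that of $u$, and $z_u$ lies in the seven cells centered at the cell of $u'$. Let $t_u$ count these candidates. By Lemma 3.2 and (1),
$$\sum_{u\in C\text{ thin}}w_ut_u\le7k\beta\,w(C).$$

Let $H$ be the set of thin candidates that are not isolated. For $u\in H$, fix another candidate $v$ belonging to the same or an adjacent cell. With probability at least $\theta(\frac12-\theta t_u)$, the candidate $u$ is an anchor, $v$ is live, and no anchor threatens $u$. In that event $v$ qualifies for $u$, so some interval of weight at least $w_u/\beta$ is accepted for $u$, whatever the order. Rule 3 thus earns at least
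$$\frac\theta\beta\Big(\frac{w(H)}2-7k\beta\theta\,w(C)\Big).$$

We have $k\beta\theta=o(1)$, and $\theta/\beta\ge1/m$ for large $n$. Since earnings are nonnegative, Rule 3 earns at least $(w(H)-o(w(C)))/(2m)$. Every candidate is isolated, thick, or in $H$, and the thick weight is negligible. So the expected earnings of Rules 2 and 3 add up to at least
$$\frac{\mathbf E[w(C)]-o(W)}{2m}=\Omega(\mathrm{OPT}/m).$$
This proves Theorem 1.4. ∎

## 7 Deferred proofs

### 7.1 Proof of Lemma 2.1

Let $I$ be an optimal independent set. Each $u\in M$ has at most $\rho$ later neighbors in $I$. Therefore
$$w(I\setminus A)\le\frac1\tau\sum_{v\in I}\ \sum_{u\in M,\ u\prec v,\ u\sim v}w_u\le\frac\rho\tau\,w(M).$$
Since $M\subseteq A$, we get $\mathrm{OPT}\le(1+\rho/\tau)\,w(A)$. Take expectations. ∎

### 7.2 Proof of Lemma 2.2

For $a\in[0,1]$ we have $1-e^{-a}\ge a/2$, and so
$$\mathbf E\big[e^{-a\mathbf 1[u\in S]}\big]\le1-\sigma a/2\le e^{-\sigma a/2}.$$
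Reveal $S$ in the order $\prec$. Whether $u\in B$ is known before we learn whether $u\in S$. Multiplying the successive conditional bounds gives
$$\mathbf E\big[e^{\sigma a(B)/2-a(B\cap S)}\big]\le1.$$
Markov's inequality finishes the proof. For the conditional version, start revealing after $v$. ∎

### 7.3 Proof of Lemma 2.4

Predictability gives $\mathbf E[w(A\setminus S)]=(1-\sigma)W$. We bound the weight that falls outside the bands.

List the vertices by decreasing weight. Those heavier than $T$ precede the first member of $S$, so their expected number is at most $1/\sigma$. Their expected weight is at most $w_{\max}/\sigma$.

The vertices below the last band have weight at most $T/r\le x$, where $x=2w_{\max}/r$. By Fact 2.3, $M$ has at most $2\tau r$ vertices in each range $(2^{-i-1}x,2^{-i}x]$, for $i\ge0$. Their total weight is at most $4\tau rx=8\tau w_{\max}$. Since $\Pr[v\in M]=\sigma\Pr[v\in A]$, the vertices of $A$ with weight at most $x$ have expected total weight at most $8\tau w_{\max}/\sigma$.

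The two losses add up to at most $9\tau w_{\max}/\sigma$. ∎

## References

[1] H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal and S. Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

[2] K. Akcoglu, J. Aspnes, B. DasGupta and M.-Y. Kao. Opportunity cost algorithms for combinatorial auctions. In *Computational Methods in Decision-Making, Economics and Finance*, 2002.

[3] P. Azar, R. Kleinberg and S. M. Weinberg. Prophet inequalities with limited information. *SODA*, 2014.

[4] S. Chawla and T. Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685, 2026.

[5] S. Chawla, J. B. Miller and Y. Teng. Pricing for online resource allocation: Intervals and paths. *SODA*, 2019. arXiv:1708.00043.

[6] E. B. Dynkin. The optimum choice of the instant for stopping a Markov process. *Soviet Mathematics Doklady* 4, 1963.

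[7] H. Esfandiari, M. Hajiaghayi, V. Liaghat and M. Monemizadeh. Prophet secretary. *SIAM Journal on Discrete Mathematics* 31(3), 2017.

[8] M. Garg, D. Kar and A. Khan. Random-order online independent set of intervals and hyperrectangles. arXiv:2402.14201, 2024.

[9] O. Göbel, M. Hoefer, T. Kesselheim, T. Schleiden and B. Vöcking. Online independent set beyond the worst-case: Secretaries, prophets, and periods. *ICALP*, 2014. arXiv:1307.3192.

[10] M. Hoefer and B. Kodric. Combinatorial secretary problems with ordinal information. arXiv:1702.01290, 2017.

[11] S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bulletin of the AMS* 43(4), 2006.

[12] S. Im and Y. Wang. Secretary problems: Laminar matroid and interval scheduling. *SODA*, 2011.

[13] R. Impagliazzo, N. Nisan and A. Wigderson. Pseudorandomness for network algorithms. *STOC*, 1994.

[14] N. Korula and M. Pál. Algorithms for secretary problems on graphs and hypergraphs. *ICALP*, 2009. arXiv:0807.1139.

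[15] A. Rubinstein. Beyond matroids: Secretary problem and prophet inequality with general constraints. *STOC*, 2016.

[16] Y. Ye and A. Borodin. Elimination graphs. *ACM Transactions on Algorithms* 8(2), 2012.
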